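\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\vt}{v_{tet}}
\newcommand{\vo}{v_{oct}}
\newcommand{\HH}{\mathbb{H}^3}

\begin{document}
\title[Signed Volumes and the Bigon Chain Bound]
{Signed Volumes and the Bigon Chain Bound for Hyperbolic Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Adams' bigon chain bipyramid bound on the volume
of a hyperbolic alternating link, with fewer hypotheses and slightly better
constants. The five-term relation for signed volume takes the place of
augmentation and Dehn filling.
\end{abstract}
\maketitle

\section{Introduction}

The volume of a hyperbolic link complement is a link invariant, and one
would like to estimate it from a projection. The crossings of a projection
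$P$ fall into \emph{maximal bigon chains}, or twist regions, which we call
simply \emph{chains}. The \emph{length} of a chain is its number of
crossings. A crossing on no bigon is \emph{isolated} and counts as a chain
of length one. Write $t_i$ for the number of chains of length $i$ and $g_i$
for the number of length at least $i$. Let $\vt=1.01494\dots$ and
$\vo=3.66386\dots$ be the volumes of the regular ideal tetrahedron and
octahedron.

D.~Thurston's construction of one octahedron per crossing bounds the volume
of a link with $c$ crossings by $c\,\vo$. Adams \cite{A13} lowered this to
$(c-5)\vo+4\vt$ for $c\ge5$. In the appendix to \cite{L}, Agol and
D.~Thurston obtained the bound $10\vt(t-1)$, where $t$ is the number of
chains, and Egorov and Vesnin \cite{EV} improved it to $10\vt(t-1.4)$ for
$t>8$. Dasbach and Tsvietkova \cite{DT} showed that short chains contribute
less than $10\vt$.

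Adams \cite[Theorem 3.1]{A} sharpened the last result to the \emph{bigon
chain bipyramid bound}, or BCB bound,
\[
\vol(S^3-L)<t_1\vo+6t_2\vt+(7.8549\dots)t_3+(9.2375\dots)t_4+10g_5\vt-a .
\]
Here $a$ is $15.4972$, $11\vt$, $10.088$, $10.2873$ or $12.111$ according as
the longest chain has length $1$, $2$, $3$, $4$ or more. The link is
hyperbolic and is not the Borromean rings, and the projection is reduced,
alternating and twist reduced, with at least five crossings and three
chains. We prove the following.

\begin{thm}\label{main}
Let $L$ be a hyperbolic link, other than the Borromean rings, with a reduced
alternating projection of at least five crossings whose longest chain has
length $m$. Put
\[
W=t_1\vo+6t_2\vt+t_3(\vo+4\vt)+9t_4\vt+10g_5\vt .
\]
Then $\vol(S^3-L)\le W-a_m$, where
\[
a_1=7\vo-10\vt,\qquad a_2=a_4=11\vt,\qquad a_3=2\vo+3\vt,
\]
and $a_m=12\vt$ for $m\ge5$. The inequality is strict when $m=2$.
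\end{thm}

The coefficients of $t_3$ and $t_4$ are $7.7236\dots$ and $9.1344\dots$,
while $a_1=15.4976\dots$, $a_3=10.3725\dots$, $a_4=11.1643\dots$ and
$a_5=12.1792\dots$. So Theorem \ref{main} implies the BCB bound, with strict
inequality, in every case.

The proof never changes the manifold. In Section 2 we write its volume as a
sum of signed volumes of ideal tetrahedra, in which two points at infinity
may be chosen freely. In Section 3 the part of the sum belonging to a chain
telescopes to at most ten terms. In Section 4 we choose the two points so
that enough terms vanish. Section 5 compares this with the original proof.

The tetrahedra we use are those of Weeks \cite{W}, and the sum is the volume
part of a formula of Inoue and Kabaya \cite{IK}. Several ideas come from
Adams \cite{A13,A}: the cancellation of bigons, the $6$-bipyramid at a
bigon, the elimination of two faces, and the collapse along an edge of the
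projection, including the count for $m=1$. We prove what we need of these.

\section{Signed Volumes}

For $a,b,p,q\in\partial\HH$, let $V(a,b,p,q)$ be the signed volume of the
ideal tetrahedron with these vertices. If two of the points coincide, we
call the term \emph{degenerate}, and its value is $0$. The function $V$ is
alternating and is invariant under orientation-preserving isometries. It
satisfies $|V|\le\vt$, with equality only for regular tetrahedra \cite{Mi}.
For any five points we have the five-term relation
\begin{equation}\label{five}
V(a,b,p,q)=V(z,b,p,q)-V(z,a,p,q)+V(z,a,b,q)-V(z,a,b,p).
\end{equation}

The \emph{$k$-bipyramid sum} with axis $(a,b)$ and equator $(q_1,\dots,q_k)$
is $\sum_{i=1}^kV(a,b,q_i,q_{i+1})$, where $q_{k+1}=q_1$. For $k=4$ we call
it an \emph{octahedral sum}.

\begin{lem}\label{oct}
In absolute value, an octahedral sum is at most $\vo$, and is at most $2\vt$
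if it has a degenerate term. A $5$-bipyramid sum is less than $5\vt$ in
absolute value.
\end{lem}

\begin{proof}
If $a=b$ every term vanishes, so take $a=0$ and $b=\infty$.

Since $3\vt<\vo$, for the first bound we may assume that all four terms are
nonzero and of one sign. Their dihedral angles $\theta_i\in(0,\pi)$ at the
axis then add up to $2\pi$. An ideal tetrahedron with angles
$\theta,\beta,\gamma$ has volume
$\Lambda(\theta)+\Lambda(\beta)+\Lambda(\gamma)$, where
$\Lambda(\theta)=-\int_0^\theta\ln|2\sin s|\,ds$ \cite{Mi}. For fixed
$\theta$ this is largest at $\beta=\gamma$, where it equals
$2\Lambda(\theta/2)$. As $\Lambda$ is concave on $[0,\pi/2]$, the total is
at most $8\Lambda(\pi/4)=\vo$.

If some $q_i$ equals $a$ or $b$, two of the four terms vanish. If two
consecutive points coincide, say $q_4=q_1$, then \eqref{five} with $z=q_1$
turns the sum into $V(q_1,b,q_2,q_3)-V(q_1,a,q_2,q_3)$.

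Finally, the value $5\vt$ would require five angles of $\pi/3$ to add up to
a multiple of $2\pi$.
\end{proof}

From now on $P\subset S^2$ is a reduced alternating projection of a
hyperbolic link $L$, and $S^3-L=\HH/\Gamma$. We regard $P$ as a $4$-valent
graph. A \emph{corner} $(F,e,f)$ consists of a face $F$ and two consecutive
edges $e,f$ of $F$ in counterclockwise order.

Take points $U$ above and $D$ below the projection sphere, and fix lifts
$\tilde U,\tilde D\in\HH$. Lift all paths from $U$ so as to start at
$\tilde U$. The path from $U$ straight down to an edge $e$ then ends at a
parabolic point $p_e\in\partial\HH$. The path from $U$ to $D$ through a face
$F$ ends at $\gamma_F\tilde D$ for some $\gamma_F\in\Gamma$. Given
$d\in\partial\HH$, put $d_F=\gamma_Fd$. We call $p_e$ and $d_F$
\emph{labels}. They obey the Wirtinger rules:
\begin{itemize}
\item[(W1)] If $F$ and $G$ share the edge $e$, then $\gamma_G\gamma_F^{-1}$
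is a meridian of $e$. It fixes $p_e$ and takes $d_F$ to $d_G$.
\item[(W2)] At a crossing, the two edges of the overstrand have the same
label and the same meridian. This meridian takes the labels of the edge and
two faces on one side of the overstrand to the corresponding labels on the
other side.
\end{itemize}

\begin{lem}\label{formula}
With a suitable orientation of $\HH$, for all $u,d\in\partial\HH$,
\begin{equation}\label{sum}
\vol(S^3-L)=\sum_{(F,e,f)}V(u,d_F,p_e,p_f).
\end{equation}
\end{lem}

\begin{proof}
Cutting each of Thurston's octahedra into four gives a triangulation of
$S^3-L$ with one tetrahedron for each corner $(F,e,f)$. Its vertices are
$U$, $D$ and two ideal vertices on the strands $e$ and $f$, and its edge
$UD$ passes through $F$. Weeks \cite[Section 3]{W} describes this
triangulation and makes it ideal by inserting two triangular pillows, each
containing a tube that joins $U$ or $D$ to a cusp. The volume of a cusped
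hyperbolic manifold is the sum of the signed volumes of the straightened
tetrahedra of any topological ideal triangulation, degenerate ones counting
as zero \cite[Section 4]{F}. A lifted pillow has at most three vertices, so
its tetrahedra are degenerate. This gives \eqref{sum} for one pair $(u,d)$.

By \eqref{five}, replacing $u$ by $z$ changes the term of $(F,e,f)$ by
\[
V(z,u,p_e,p_f)+\bigl[V(z,u,d_F,p_e)-V(z,u,d_F,p_f)\bigr].
\]
The brackets telescope around each face. The other terms cancel in pairs at
each crossing, because the two edges of the overstrand have the same label.
So the sum does not depend on $u$. Viewing the projection from below shows
in the same way that it does not depend on $d$.
\end{proof}

Call a face $F$ \emph{collapsed} if $d_F=u$. All its terms are then
degenerate. \emph{Any two faces $A$ and $B$ can be collapsed at once}: let
$u\in\partial\HH$ be a fixed point of $\gamma_B\gamma_A^{-1}$, and let
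$d=\gamma_A^{-1}u$.

\section{Telescoping Bigon Chains}

Since $L$ is hyperbolic, $P$ is connected and is not the standard projection
of a $(2,n)$-torus link. Also, a reduced alternating projection of a prime
link is a prime diagram \cite[Theorem 1]{Me}. Color the faces in
checkerboard fashion. We use the following consequences.
\begin{itemize}
\item[(P1)] The four faces at a crossing are distinct, and two faces share
at most one edge. Hence faces of opposite colors can meet only at the two
ends of a common edge.
\item[(P2)] If $e$ is an edge of a face $F$ that is not a bigon, then the
face across $e$ is the only face of the opposite color to $F$ that contains
both ends of $e$. Indeed, by (P1) another such face would give $F$ a second
edge with the same ends.
\item[(P3)] No two bigons share an edge, no chain closes up, and a face
running along the side of a chain has a corner outside that chain. If any of
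these failed, (P1) would force $P$ to be a $(2,n)$-torus projection.
\end{itemize}

Let $C(T)$ be the sum of the terms of \eqref{sum} at the crossings of a
chain $T$ of length $n$, so that $\vol(S^3-L)=\sum_TC(T)$. We will bound
absolute values only, so we may assume that $T$ twists as in Figure
\ref{chainfig}. Its two \emph{side} faces have labels $l,r$. Its two
\emph{end} faces, which are not bigons, have labels $d_+,d_-$. For $n=1$
either pair of opposite faces may serve as the sides. From top to bottom,
the edges have labels $p_0,\dots,p_n$ on the left and $p_1,\dots,p_{n+1}$ on
the right.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
\foreach \k in {0,1,2}{
 \draw[thick] (0,-\k) .. controls (0,-\k-0.45) and (1,-\k-0.55) .. (1,-\k-1);
 \fill[white] (0.5,-\k-0.5) circle (0.15);
 \draw[thick] (1,-\k) .. controls (1,-\k-0.45) and (0,-\k-0.55) .. (0,-\k-1);}
\foreach \k/\j in {0/1,1/2,2/3,3/4}{
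 \node[left] at (0,-\k) {$p_{\k}$};
 \node[right] at (1,-\k) {$p_{\j}$};}
\node at (0.5,0.15) {$d_+$};
\node at (0.5,-3.15) {$d_-$};
\node at (-1.3,-1.5) {$l$};
\node at (2.3,-1.5) {$r$};
\end{tikzpicture}
\caption{The labels around a chain of length $3$.}\label{chainfig}
\end{figure}

The two terms of a bigon cancel, since $V$ is alternating. Writing
$S_i^j(a,b)=\sum_{k=i}^{j-1}V(a,b,p_k,p_{k+1})$, we are left with the $2n+2$
terms
\begin{equation}\label{chain}
C(T)=V(u,d_+,p_1,p_0)+V(u,d_-,p_n,p_{n+1})+S_0^n(u,l)-S_1^{n+1}(u,r).
\end{equation}
Summing \eqref{five} gives, for any $z$,
\begin{equation}\label{tele}
S_i^j(a,b)=S_i^j(z,b)-S_i^j(z,a)+V(z,a,b,p_j)-V(z,a,b,p_i).
\end{equation}

Put $w_1=\vo$, $w_2=6\vt$, $w_3=\vo+4\vt$, $w_4=9\vt$ and $w_n=10\vt$ for
$n\ge5$. Thus $W$ is the sum of these weights over all chains.

\begin{lem}\label{weight}
A chain $T$ of length $n$ has $|C(T)|\le w_n$.
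\end{lem}

\begin{proof}
\emph{Length $1$.} By (W2), a meridian $\mu$ fixes $p_1$ and takes
$(p_0,d_+,l)$ to $(p_2,r,d_-)$. Apply it to the two terms containing $p_0$.
Then $C(T)$ becomes the octahedral sum with axis $(p_1,p_2)$ and equator
$(u,d_-,\mu u,r)$. The same holds for the four terms at any crossing of $P$.

\emph{Length $2$.} There are six terms, which gives the bound. For later
use, let $d_0$ label the bigon. Apply the meridian
$\mu:(p_0,d_+,l)\mapsto(p_2,r,d_0)$ to the terms containing $p_0$, and the
meridian $\nu:(p_3,d_-,r)\mapsto(p_1,l,d_0)$ to those containing $p_3$. Then
$C(T)$ becomes the $6$-bipyramid sum with axis $(p_1,p_2)$ and equator
$(u,l,\nu u,d_0,\mu u,r)$. Here and for length $1$, a corner in a collapsed
face gives two equal consecutive points of the equator.

\emph{Length $3$.} Four of the eight terms contain $p_2$. They form the
octahedral sum with axis $(u,p_2)$ and equator $(l,p_1,r,p_3)$.

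\emph{Length $4$.} By \eqref{tele}, six of the ten terms can be replaced by
five:
\[
S_1^4(u,l)-S_1^4(u,r)=S_1^4(r,l)-V(u,r,l,p_4)+V(u,r,l,p_1).
\]

\emph{Length $n\ge5$.} Let $A$ and $B$ be the left and right sides, and put
$h=\gamma_B\gamma_A^{-1}$, so that $hl=r$. Pass from $A$ to $B$ just above
the $k$th crossing. This expresses $h$ as a meridian fixing $p_{k-1}$
followed by a meridian taking $p_{k-1}$ to $p_{k+1}$. Hence
$hp_{k-1}=p_{k+1}$ for $1\le k\le n$. Let $z\in\partial\HH$ be a fixed point
of $h$. Then $S_0^{n-1}(z,l)=S_2^{n+1}(z,r)$. So when we apply \eqref{tele}
to both side sums, all but eight terms cancel:
\begin{align*}
S_0^n(u,l)-S_1^{n+1}(u,r)
={}&V(z,l,p_{n-1},p_n)-V(z,r,p_1,p_2)\\
&+V(z,u,p_n,p_{n+1})-V(z,u,p_0,p_1)\\
&+V(z,u,l,p_n)-V(z,u,l,p_0)\\
&-V(z,u,r,p_{n+1})+V(z,u,r,p_1).
\end{align*}
With the two end terms, this makes ten.
\end{proof}

\begin{lem}\label{drop}
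If both sides of $T$ are collapsed, then $C(T)=0$. If the sides and ends of
$T$ include $k\in\{1,2\}$ collapsed faces of one color, then
$|C(T)|\le w_n-k\vt$.
\end{lem}

\begin{proof}
If both sides are collapsed, the octahedral sum at each crossing of $T$ has
equator of the form $(q,q,q',q')$, and so vanishes. For $n=1$ the second
claim follows from this when $k=2$, and from Lemma \ref{oct} when $k=1$.

Let $n\ge2$. Each end term was allowed $\vt$ in Lemma \ref{weight}, and it
vanishes if that end is collapsed. A collapsed side saves $2\vt$ by itself.
For $n\le4$ it leaves $n+2$ terms in \eqref{chain}, and
$(n+2)\vt\le w_n-2\vt$. For $n\ge5$ it makes two of the final ten terms
degenerate.
\end{proof}

\section{Collapsing Two Faces}

\begin{proof}[Proof of Theorem \ref{main}]
If $m\ge4$, collapse the two sides of a longest chain. By Lemma \ref{drop}
this chain contributes nothing. Its sides have the same color, and by (P3)
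each is a side or an end of some other chain. Lemmas \ref{weight} and
\ref{drop} give
\[
\vol(S^3-L)\le W-w_m-2\vt=W-a_m .
\]

For the rest of the proof, $m\le3$. We will collapse two adjacent faces and
count degenerate terms.

\smallskip
\emph{Choosing the faces.} Some face has at least four corners. Suppose not,
and let $P$ have $c$ crossings and $b$ bigons. Counting the corners of the
$c+2$ faces gives $4c=3(c+2)-b$, so $c=6-b$ and $b\le1$. Then the faces of
one color are all triangles, so $3$ divides $2c$, and hence $c=6$ and $b=0$.
By (P1) and (P2) the graph $P$ is simple. A simple $4$-valent graph on six
vertices is the octahedron, so $L$ is the Borromean rings, which we
excluded.

Let $A$ be a face with at least four corners. If $m=3$, take $A$ to be a
side of a chain $T$ of length $3$. Since no chain closes up, $A$ shares an
edge $e$ with a face $B$ that is not a bigon. If $m=3$, take $B$ to be an
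end of $T$. Collapse $A$ and $B$ by setting $u=d_A=d_B=p_e$, as (W1) allows.

\smallskip
\emph{Marking degenerate terms.} Let $x$ be the end of $e$ at which it
passes over, and $y$ the end at which it passes under. The strand continues
past $x$ along an edge $e'$ to a crossing $x'$, and past $y$ along an edge
$e''$ to a crossing $y'$. Let $A',B'$ be the faces along $e'$ and $A'',B''$
those along $e''$, where $A'$ and $A''$ have the color of $A$. By (W2),
\[
p_{e'}=u\qquad\text{and}\qquad d_{A''}=d_{B''}=p_{e''}.
\]
So every corner bounded by $e'$ or $e''$ has a degenerate term, as does
every corner of $A$ or $B$. These six faces are distinct: (P2) applied to
$e$ gives $A'\ne A''$ and $B'\ne B''$, and the other pairs differ in color
or by (P1).

Let $j$ be the number of isolated crossings among $x$ and $y$. If $x$ is not
isolated, then exactly one of $A',B'$ is a bigon, and $x'$ lies in the chain
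of $x$. The same goes for $y$. Mark the following $11+2j$ corners, none of
which lies in a bigon:
\begin{itemize}
\item the four corners bounded by $e$;
\item the $4+2j$ corners bounded by $e'$ or $e''$ that are not in bigons;
\item two more corners of $A$ and one more of $B$, which we call
\emph{extra}.
\end{itemize}
If $m=3$, take the extra corners of $A$ in $T$. By (P1), the extra corners
lie at three distinct crossings other than $x$ and $y$.

By the proof of Lemma \ref{weight}, the corners outside bigons make up
$t_1+t_3$ octahedral sums and $6t_2+4t_3$ single terms. The bound $W$ allows
$\vo$ for each of the former and $\vt$ for each of the latter. A marked
single term saves $\vt$. An octahedral sum with one marked term saves at
least $\vo-2\vt>\vt$, by Lemma \ref{oct}. One with $k\ge2$ marked terms
saves at least $k\vt-\delta$, where $\delta=4\vt-\vo<\vt$. If there are
$\rho$ sums of this last kind, then
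\begin{equation}\label{count}
\vol(S^3-L)\le W-(11+2j)\vt+\rho\delta .
\end{equation}

\smallskip
\emph{The case $m=3$.} All marked corners but one lie in the chains through
$x,x',y,y'$. There are at most $2+j$ such chains, so $\rho\le2+j$. By
\eqref{count} we save at least $11\vt-2\delta=a_3$.

\smallskip
\emph{The case $m=2$.} A sum counted by $\rho$ belongs to an isolated
crossing among $x,x',y,y'$, so $\rho\le2j$. Thus we save at least $11\vt$,
and more if $j>0$. If $j=0$, one of the three extra corners is at neither
$x'$ nor $y'$, so all marked corners in its chain are extra. This chain is
either an isolated crossing with one marked corner, or a chain of length $2$
whose $6$-bipyramid sum has become a $5$- or $4$-bipyramid sum. By Lemma
\ref{oct} it saves more than $\vt$ per marked corner, so the inequality is
again strict.

\smallskip
\emph{The case $m=1$.} By (P2) applied to $e'$ and $e''$, neither $x'$ nor
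$y'$ lies on $A$ or $B$. Also $x'\ne y'$. Otherwise $e'$ would pass under
and $e''$ over at this crossing, and they would lie on a common face. So the
octahedral sums at $x$ and $y$ vanish, and five others have a degenerate
term. We save at least $2\vo+5(\vo-2\vt)=a_1$.
\end{proof}

\section{Comparison of the Proofs}

In \cite{A}, each long chain is encircled by a new link component. This
requires the hyperbolicity of augmented alternating links, the decrease of
volume under Dehn filling, and the invariance of volume under regluing along
a twice-punctured disk. It also requires a decomposition of a drilled
bipyramid that fits the neighboring pieces. All of these are replaced here
by \eqref{tele}, with $z$ a fixed point of $h$.

For chains of lengths $3$ and $4$, \cite{A} maximizes volume over ideal
$8$- and $10$-bipyramids. Here those chains need only the octahedron and the
tetrahedron, and the resulting coefficients are smaller.

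Finally, the constant $a$ is found in \cite{A} by collapsing edges of the
decomposition in five different ways, and then searching among the
neighboring chains for the configuration that loses the least volume. Here a
collapse is a substitution in \eqref{sum}, so there is no topology to check.
One substitution serves for $m\ge4$ and another for $m\le3$. Neither needs
the projection to be twist reduced or to have three chains.

\end{document}
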